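\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Opt}{\operatorname{Opt}}
\newcommand{\LCS}{\operatorname{LCS}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{A limit theorem for the largest common subtree\\ of uniform attachment trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
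\maketitle

\begin{abstract}
Let $X_n$ be the size of the largest common subtree of two independent unlabeled uniform attachment trees with $n$ vertices. We prove that $X_n/\E[X_n]$ converges, almost surely and with all moments, to a positive random variable that has a density. The mean is regularly varying with an index $\gamma<1$. Both $\gamma$ and the limit are determined by a fixed-point equation of assignment type, which we show has exactly one solution. This answers the question on limit laws posed by B\"aumler, Kerriou, Lodewijks, Martin, Powierski, R\'acz, and Sridhar, and shows that their conjecture $X_n=n^{1-o(1)}$ is false. The proof combines an entropy argument along a random branch of the optimal subtree with a maximum principle for infinite random assignment problems.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Start from a single vertex and repeatedly join a new vertex to a uniformly chosen old one. The resulting trees $T_1\subset T_2\subset\cdots$ are the uniform attachment (UA) trees, or random recursive trees. Take two independent copies $(T^1_n)_{n\ge1}$ and $(T^2_n)_{n\ge1}$ of this process, forget labels and roots, and let
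\[
X_n:=\LCS(T_n^1,T_n^2)
\]
be the largest number of vertices in a tree that is isomorphic to a subtree of each.

This quantity was introduced by B\"aumler, Kerriou, Lodewijks, Martin, Powierski, R\'acz, and Sridhar~\cite{BKL}. They proposed it as a statistic for deciding whether two growing trees are correlated, a use that requires its distribution for independent trees. They proved that $n^{0.83}\le X_n\le 0.999n$ with high probability and conjectured that $X_n=n^{1-o(1)}$. As the step to follow first-order asymptotics, they asked whether $X_n/\E[X_n]$ tends to a constant or has a nontrivial limit law. Here we prove that it has a nontrivial limit, and we identify that limit.

\subsection{Main results}

\begin{theorem}\label{thm:main}
There is a random variable $W>0$, with an absolutely continuous law, such that
\[
\frac{X_n}{\E[X_n]}\longrightarrow W\qquad\text{almost surely and in $L^r$ for every $r<\infty$.}
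\]
Moreover, $\E[X_n]=n^{\gamma}\Lambda(n)$, where $\gamma\in[0.83,1)$ and $\Lambda$ is slowly varying, with $c(\log n)^{-6}\le\Lambda(n)\le C$ for $n\ge2$ and some constants $c,C\in(0,\infty)$.
\end{theorem}

In particular, $X_n=n^{\gamma+o(1)}$ almost surely, so Conjecture~1.1 of~\cite{BKL} fails. The numerical bound $\gamma\ge0.83$ is inherited from~\cite[Theorem~1.1]{BKL}, and it is the only result of that paper that we use.

To describe $\gamma$ and $W$, embed the two trees in Yule processes, and write $\omega$ for the pair of their complete histories. Let $\tau_1<\tau_2<\cdots$ and $\sigma_1<\sigma_2<\cdots$ be the birth times of the children of the two roots. Let $\omega_{(i,j)}$ be the pair of Yule processes founded by the $i$-th child of the first root and the $j$-th child of the second. Consider the equation
\begin{equation}\label{eq:FP}
Z(\omega)=\sup_{m}\sum_{(i,j)\in m}e^{-b(\tau_i+\sigma_j)}Z(\omega_{(i,j)})\qquad\text{almost surely}.
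\end{equation}
The supremum is over \emph{matchings}, that is, sets $m\subset\N^2$ with at most one element in each row and each column.

\begin{theorem}\label{thm:FP}
There is exactly one $b>0$ for which \eqref{eq:FP} has a measurable solution $Z\ge0$ with mean one and all moments finite, namely $b=\gamma/2$. This solution is unique up to null sets.
\end{theorem}

The limit $W$ is an explicit functional of $Z$, given in \eqref{eq:W0} and \eqref{eq:limit}. The almost sure and $L^r$ convergence in Theorem~\ref{thm:main} also holds for the root-to-root version of $X_n$, which is the one simulated in~\cite{BKL}. Its limit is proportional to $(M_1M_2)^{-\gamma/2}Z$, where $M_1,M_2$ are the martingale limits of the two Yule processes.

The natural starting point is the recursion in which the children of the two roots are matched optimally. The entries of this assignment problem are dependent along rows and columns, so the recursion does not close in distribution. It also involves trees of unequal ages, and it supplies no martingale. We proceed in three steps.

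First, we prove a ratio limit theorem: adding $h$ to the age of one tree multiplies the optimum by $e^{\gamma h/2+o(1)}$. We follow a random branch of an optimal common subtree. An entropy bound shows that, at linearly many steps, the part of the trees below the branch and the part beside it react in the same way to changes of age. These two parts are independent, and the side part begins with an exponential delay. This makes such agreement too unlikely, unless the reaction is the claimed one.

Second, we show that any two subsequential limits $U,V$ of the normalized optimum coincide. A reverse H\"older inequality forces $U/V$ to attain its essential supremum with positive probability. On that event it attains it at every matched pair of children too. On the other hand, an optimal matching cannot avoid any property of positive probability.

Third, we feed the resulting solution $Z$ back into the ratio limit theorem. This yields summable deviation bounds, which give almost sure convergence and allow us to remove the roots.

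\subsection{A consequence for correlated trees}

In the model of R\'acz and Sridhar~\cite{RS}, two UA trees coincide until they have $n_*$ vertices and then grow independently. Let $X_n^*$ be the size of their largest common subtree when each has $n\ge n_*$ vertices. The symbol $X_n$ continues to refer to independent trees.

\begin{corollary}\label{cor:test}
For every $\eps>0$,
\[
\lim_{n_*\to\infty}\ \sup_{n\ge n_*}\p\left(X_n^*\le n_*^{1-\gamma-\eps}\,\E[X_n]\right)=0.
\]
\end{corollary}

Consider the test that declares correlation when the largest common subtree exceeds $n_*^{(1-\gamma)/2}\E[X_n]$. By Corollary~\ref{cor:test} and Markov's inequality, both of its error probabilities vanish as $n_*\to\infty$, however large $n$ is. That detection is possible as $n_*\to\infty$ was shown in~\cite{RS}. The corollary shows that the statistic proposed in~\cite{BKL} achieves it.

\subsection{Open problems and future directions}

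\begin{itemize}
\item \textbf{The normalization.} We neither compute $\gamma$ nor identify $\Lambda$. The difference between the birth times of matched vertices should behave like a controlled random walk. This suggests that $\Lambda(n)=(\log n)^{-\kappa+o(1)}$ for some $\kappa\in(0,1/2]$, but we have not proved even that $\Lambda(n)\to0$.
\item \textbf{Other growth rules.} Is there a similar theorem for preferential attachment? Claim~\ref{claim:hit} uses long gaps between the births of siblings, and these are absent in that model.
\end{itemize}

\subsection{Related work}

The closest work is~\cite{BKL}. We adopt its continuous-time framework, and Lemma~\ref{lem:exponent} develops the growth argument of its Section~2. For conditioned critical Bienaym\'e trees, Angel, Atamanchuk, Brandenberger, Donderwinkel, and Khanfir~\cite{AABDK} proved a limit theorem at scale $\sqrt n$ under moment assumptions. There the optimum is governed by three long paths, whereas here it branches at every scale. For maximum agreement subtrees of leaf-labeled binary trees, polynomial lower bounds appear in~\cite{Aldous,Khezeli}, and Budzinski and S\'enizergues~\cite{BS} proved an upper bound $n^{1/2-\eps}$. Their observation that independent trees split their mass differently across scales is also what lies behind $\gamma<1$, although our proof is different. Another model of correlated UA trees is studied in~\cite{BRRS}.

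The recursion by optimal matchings is the standard algorithm for common subtrees; see~\cite{DKM}. With the matching fixed to be the identity, \eqref{eq:FP} becomes a smoothing equation, solved by branching random walk martingales~\cite{Biggins,DL}. Recursions that mix sums and maxima of independent inputs are treated in~\cite{AB,NR}. Comparing two solutions driven by the same randomness, as we do in Section~\ref{sec:max}, is the idea of bivariate uniqueness from~\cite{AB}. The use of sublinear entropy in Section~\ref{sec:ratio} is in the spirit of the entropy criterion for the Liouville property~\cite{KV}.

\subsection{Outline}

Section~\ref{sec:prelim} defines $\gamma$ and proves moment estimates. Sections~\ref{sec:ratio} and~\ref{sec:max} contain the ratio limit theorem and the maximum principle. Section~\ref{sec:rooted} combines them to treat rooted subtrees and to prove Theorem~\ref{thm:FP}. Theorem~\ref{thm:main} and Corollary~\ref{cor:test} are proved in Section~\ref{sec:unrooted}.

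\section{Technical preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive finite constants that may change from line to line. For $x\in\R^2$ we write $\bar x:=x_1+x_2$. Inequalities between vectors are coordinatewise, and $e_1,e_2$ are the unit vectors.

\subsection{Yule processes and alignments}

Let $\mathcal U=\bigcup_{k\ge0}\N^k$ be the Ulam--Harris tree, with root $\varnothing$. A vertex $u=(u_1,\dots,u_k)$ has \emph{depth} $|u|_0=k$ and \emph{level} $|u|_1=u_1+\dots+u_k$. Give each $u$ an independent Poisson process of rate one, whose $i$-th point is the age of $u$ when its child $ui$ is born. Let $B_u$ be the birth time of $u$, with $B_\varnothing=0$, and let $A(t)=\{u:B_u\le t\}$.

We use the following standard facts (see~\cite[Chapter~III]{AN} and~\cite[Sections~3 and~4]{BKL}). The size $|A(t)|$ is geometric with mean $e^t$, and $e^{-t}|A(t)|$ converges almost surely to an exponential variable $M$ of mean one. The successive trees visited by $A$ form a UA sequence, independent of the jump times. There are $2^{k-1}$ vertices at level $k\ge1$, and each has a birth time that is a sum of $k$ independent standard exponentials.

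We also use the Mecke formula~\cite[Chapter~4]{LP}. The expectation of a sum over $k$ distinct points of a Poisson process is obtained by integrating their positions against the intensity, with the remaining points forming an independent copy of the process. It applies to the children of a vertex, marked by their subtrees. For example,
\begin{equation}\label{eq:manytoone}
\E\sum_{|u|_0=k}e^{-bB_u}=b^{-k}\qquad(b>0).
\end{equation}

An \emph{environment} $\omega$ consists of two independent Yule processes $A_1,A_2$. For a \emph{pair} $p=(u,v)\in\mathcal U^2$, put $B_p=(B^1_u,B^2_v)$. Let $\omega_p$ be the environment founded by $u$ and $v$, with time measured from their births. It has the law of $\omega$ and is independent of $B_p$. We identify $\N^2$ with the pairs of children of the two roots, so $B_{(i,j)}=(\tau_i,\sigma_j)$. For a nonnegative array $(h_q)_{q\in\N^2}$, write
\[
\Opt[h_q]:=\sup_{m\text{ matching}}\ \sum_{q\in m}h_q .
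\]
If $\sum_qh_q<\infty$, this supremum is attained, since the matchings form a compact subset of $\{0,1\}^{\N^2}$.

An \emph{alignment} is a set $S$ of pairs that contains $o=(\varnothing,\varnothing)$, contains with each other pair the pair of its parents, and has both coordinate projections injective. It is a tree rooted at $o$. For $z\in\R^2$ and $b>0$, define
\[
L_z:=\max_S\#\{p\in S:B_p\le z\},\qquad Y_b:=\sup_S\sum_{p\in S}e^{-b\bar B_p}.
\]
For $z\ge0$, $L_z$ is the size of the largest common subtree of $A_1(z_1)$ and $A_2(z_2)$ that matches root to root. For other $z$, $L_z=0$. We have $L_z\le e^{b\bar z}Y_b$, and decomposing at the roots gives
\begin{align}
L_z&=\ind\{z\ge0\}+L_z^\circ,& L_z^\circ&:=\Opt[L_{z-B_q}(\omega_q)],\label{eq:recL}\\
Y_b&=1+Y_b^\circ,& Y_b^\circ&:=\Opt[e^{-b\bar B_q}Y_b(\omega_q)].\label{eq:recY}
\end{align}

\subsection{The growth exponent}

Set $\ell(z):=\E[L_z]$ and $\lambda(t):=\ell(t,t)$.

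\begin{lemma}\label{lem:exponent}
The limit $\gamma:=\lim_{t\to\infty}t^{-1}\log\lambda(t)$ exists and lies in $(0,1]$. With $a:=\gamma/2$, we have
\begin{equation}\label{eq:upper}
\ell(z)\le\lambda(\bar z)^{1/2}\le e^{a\bar z}\qquad(z\ge0).
\end{equation}
\end{lemma}

\begin{proof}
Condition on $A_1(z_1)$ and $A_2(z_2)$, and take an optimal common rooted subtree. Each of its vertices, together with its later children and their descendants, starts a fresh Yule process in each tree. These processes are disjoint, so their optimal common subtrees at ages $z'$ can all be attached. Hence $\ell(z+z')\ge\ell(z)\ell(z')$ for $z,z'\ge0$.

The function $\lambda$ is nondecreasing, with $1<\lambda(t)\le e^t$ for $t>0$. By Fekete's lemma, $\gamma$ exists and equals $\sup_{t>0}t^{-1}\log\lambda(t)\in(0,1]$. Finally, $\ell(z)^2=\ell(z_1,z_2)\ell(z_2,z_1)\le\lambda(\bar z)$.
\end{proof}

The notation $a=\gamma/2$ is fixed from now on. Define the \emph{deficit} $\Delta(z):=a\bar z-\log\ell(z)\ge0$ for $z\ge0$. By monotonicity,
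\begin{equation}\label{eq:deficit}
\Delta(z)\le|z_1-z_2|+\Delta(t,t)\quad\text{with }t=\min(z_1,z_2),\qquad\text{and}\qquad\Delta(t,t)=o(t).
\end{equation}
Sorting the pairs of an alignment by the unit square that contains their birth time gives $Y_b\le\sum_{n\in\N^2}e^{-b(\bar n-2)}L_n$. Therefore
\begin{equation}\label{eq:EY}
\E[Y_{a+\eta}]\le C\eta^{-2}\qquad(0<\eta\le1).
\end{equation}

\subsection{Moments of assignment problems}

The entries of our arrays are dependent, but those in any one matching are not. This is enough to bound moments.

\begin{lemma}\label{lem:moment}
Let $b>0$ and $r\in\N$. Let $(h_q)_{q\in\N^2}$ be nonnegative random variables such that, given $(\tau,\sigma)$, those indexed by any fixed matching are independent.
\begin{enumerate}
\item[(a)] If $\E[h_q^k\mid\tau,\sigma]\le\mu_ke^{-kb\bar B_q}$ for $1\le k\le r$ and all $q$, then
\[
\E\big[\Opt[h_q]^r\big]\le\sum_{\mathcal P}\prod_{I\in\mathcal P}\frac{\mu_{|I|}}{(b|I|)^2},
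\]
where $\mathcal P$ ranges over the set partitions of $\{1,\dots,r\}$.
\item[(b)] Suppose $r\ge2$ and $br>1$. There are $\theta<1$ and $C$, depending only on $b$ and $r$, with the following property. If $\E[h_q\mid\tau,\sigma]\le\alpha e^{-b\bar B_q}$ and $\E[h_q^r\mid\tau,\sigma]\le\beta^re^{-rb\bar B_q}$ for all $q$, then
\[
\|\Opt[h_q]\|_r\le\theta\beta+C\alpha.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $(\sum_{q\in m}h_q)^r$ and group equal indices. Whatever the matching $m$, the result is at most
\[
\sum_{\mathcal P}\ \sum_{(q_I)_{I\in\mathcal P}}\ \prod_{I\in\mathcal P}h_{q_I}^{|I|},
\]
where the $q_I$ range over all choices with distinct rows and distinct columns. Conditional independence and the Mecke formula give (a).

For (b), H\"older's inequality allows us to take $\mu_k=\alpha^{(r-k)/(r-1)}\beta^{r(k-1)/(r-1)}$. The partition with one block contributes $(br)^{-2}\beta^r$, and $(br)^{-2}<1$. A partition with $j\ge2$ blocks contributes a constant times $\alpha^{r(j-1)/(r-1)}\beta^{r(r-j)/(r-1)}$. By Young's inequality, this is at most $\eps\beta^r+C_\eps\alpha^r$ for any $\eps>0$. Choose $\eps$ small and take $r$-th roots.
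\end{proof}

\begin{corollary}\label{cor:moment}
Let $b>0$ and $z\ge0$, and suppose that $\ell(z-x)\le Ge^{-b\bar x}$ for all $x\ge0$. Then $\|L_{z-x}\|_r\le C_{b,r}Ge^{-b\bar x}$ for all $x\ge0$ and $r<\infty$. In particular, $\|L_z\|_r\le C_re^{a\bar z}$.
\end{corollary}

\begin{proof}
We may take $r$ to be an integer with $r\ge2$ and $br>1$. The number $\beta=\sup_{0\le x\le z}e^{b\bar x}\|L_{z-x}\|_r$ is finite because $L_z\le|A_1(z_1)|$. For $0\le x\le z$ we have $1\le\ell(z-x)\le Ge^{-b\bar x}$. Thus \eqref{eq:recL} and Lemma~\ref{lem:moment}(b) give $\beta\le G+\theta\beta+CG$. The last assertion follows from \eqref{eq:upper}, with $b=a$.
\end{proof}

\section{A ratio limit theorem}\label{sec:ratio}

Call $\delta\in\R^2$ a \emph{shift} if $\delta=\pm he_i$ with $0<h\le1$ and $i\in\{1,2\}$. The following is our main estimate.

\begin{proposition}\label{prop:flat}
There are $c_0,s_0>0$ such that the following holds for every shift $\delta$ and every $z\ge0$ with $s:=\bar z\ge s_0$. If $s^{-1/5}\le\eps\le1$ and $\eta=c_0\eps^3$, then
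\begin{equation}\label{eq:flat}
\p\left(L_z\ge e^{(a-\eta)s},\ \ L_{z+\delta}\le(1-\eps)e^{a\bar\delta}L_z\right)\le e^{-\eta s/2}.
\end{equation}
\end{proposition}

We derive its consequences first, and prove it in Sections~\ref{sec:rare} and~\ref{sec:many}.

\subsection{Consequences for the mean}

\begin{corollary}\label{cor:step}
There are $c_1,C$ with the following property. Let $\delta$ be a shift, let $z\ge0$ and $z+\delta\ge0$, and let $\bar z^{-1/10}\le\eps\le c_1$. If $\Delta(z)$ and $\Delta(z+\delta)$ are at most $c_1\eps^3\bar z$, then
\[
\E\big|L_{z+\delta}-e^{a\bar\delta}L_z\big|\le C\eps\,\ell(z).
\]
\end{corollary}

\begin{proof}
If $c_1$ is small, then $s=\bar z$ is large and $\Delta(z)\le\eta s/8$. By \eqref{eq:flat}, the Cauchy--Schwarz inequality, and Corollary~\ref{cor:moment},
\[
\E\big(e^{a\bar\delta}L_z-L_{z+\delta}\big)_+\le2\left(\eps\ell(z)+e^{(a-\eta)s}+Ce^{as-\eta s/4}\right)\le3\eps\ell(z).
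\]
The same argument for $(z+\delta,-\delta)$ gives $\E(L_{z+\delta}-e^{a\bar\delta}L_z)_+\le6\eps\ell(z+\delta)$. This implies $\ell(z+\delta)\le C\ell(z)$, and we add the two bounds.
\end{proof}

\begin{corollary}\label{cor:ratio}
For each fixed $x\in\R^2$, as $t\to\infty$,
\begin{equation}\label{eq:ratio}
\E\big|L_{(t,t)-x}-e^{-a\bar x}L_{(t,t)}\big|=o(\lambda(t)).
\end{equation}
In particular, $\lambda(t+h)/\lambda(t)\to e^{\gamma h}$ for each $h\in\R$. Moreover, for every $r<\infty$,
\begin{equation}\label{eq:potter}
\|L_{(t,t)-x}\|_r\le C_re^{-a\bar x/2}\lambda(t)\qquad(t\ge0,\ x\ge0).
\end{equation}
\end{corollary}

\begin{proof}
Write $x$ as a sum of finitely many shifts. By \eqref{eq:deficit}, Corollary~\ref{cor:step} applies to each of them with $\eps$ arbitrarily small once $t$ is large. This proves \eqref{eq:ratio}.

For \eqref{eq:potter} we may assume that $t$ is large. The same two results give $\kappa>0$ such that $\ell(y-e_i)\le e^{-a/2}\ell(y)$ for all $y\in[(1-\kappa)t,t]^2$ and $i\in\{1,2\}$. Hence $\ell((t,t)-x)\le Ce^{-a\bar x/2}\lambda(t)$ when $\bar x\le\kappa t$. When $\bar x>\kappa t$, \eqref{eq:upper} gives
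\[
\ell((t,t)-x)\le e^{-a\bar x/2}e^{\gamma t-a\kappa t/2}\le e^{-a\bar x/2}\lambda(t).
\]
Now apply Corollary~\ref{cor:moment} with $b=a/2$.
\end{proof}

\subsection{Coincidences are rare}\label{sec:rare}

Fix $z,\delta,\eps$ as in Proposition~\ref{prop:flat}. By symmetry, assume $\delta=\pm he_1$. We choose constants, all independent of $z,\delta,\eps$, in the following order. First take $\nu>0$ so small that, for large $s$,
\begin{equation}\label{eq:nu}
(6s+1)\Bigg(\sum_{k\le3\nu s}\binom{\lfloor6s\rfloor+1}{k}\Bigg)^2\le e^{as/4}.
\end{equation}
Next take $N\in\N$ with $(e/(N+1))^{\nu}\le e^{-3}$, and put $J=N!$. The constant $c_0$ is chosen last. We assume already that it is small enough to give $\eta\le\min(a/2,\eps/4)$. Set
\[
b=a+\eta\le1,\qquad\zeta=\frac{\eps}{24J},\qquad\delta_j=\frac{j}{J}\,\delta\quad(0\le j\le J).
\]

For a pair $p$ with $B_p\le z$, define
\[
f_j(p):=L_{z+\delta_j-B_p}(\omega_p)\quad(0\le j\le J),\qquad f_*(p):=e^{b(s-\bar B_p)}Y_b(\omega_p).
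\]
Let $q=(ui,vk)$ be a pair with parent $p=(u,v)$. Its \emph{side environment} $\wt\omega_q$ is obtained from $\omega_p$ by deleting $ui$, $vk$, and their descendants. Define
\[
\wt f_j(q):=L^\circ_{z+\delta_j-B_p}(\wt\omega_q),\qquad\wt f_*(q):=e^{b(s-\bar B_p)}Y_b^\circ(\wt\omega_q).
\]
Almost surely, all values of $f_*$ and $\wt f_*$ are positive and finite.

\begin{definition}
A pair $q\ne o$ of vertices of equal depth, with $B_q\le z$, is a \emph{coincidence} if
\begin{gather}
f_J(q)\le(1-\eps/2)e^{a\bar\delta}f_0(q),\label{eq:C1}\\
\left|\frac{\wt f_j(q)}{\wt f_*(q)}-\frac{f_j(q)}{f_*(q)}\right|\le\zeta\,\frac{f_0(q)}{f_*(q)}\qquad\text{for all }0\le j\le J.\label{eq:C2}
\end{gather}
\end{definition}

Thus, at a coincidence, the environment below $q$ reacts abnormally to the shift, and the side environment copies this reaction.

\begin{lemma}\label{lem:rare}
With probability at least $1-e^{-s}$, no pair $p$ of equal depths with $B_p\le z$ has $\nu s$ or more coincidences on its ancestral line (including $p$ itself).
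\end{lemma}

\begin{proof}
We first fix $B_p$, $B_q$, and $\omega_q$, where $p$ is the parent of $q$, and let $\wt\omega_q$ be an independent environment. We claim that $q$ is then a coincidence with probability at most $e/(N+1)$. We may assume \eqref{eq:C1}. Put
\[
\kappa=\frac{f_*(q)}{f_0(q)},\qquad\phi_j=e^{-b\bar\delta_j}\frac{f_j(q)}{f_0(q)}.
\]
These numbers are fixed, with $\phi_0=1$ and $\phi_J\le(1-\eps/2)e^{\eta}\le1-\eps/4$.

Let $\tau$ be the first birth time in the first tree of $\wt\omega_q$. Subtract $\tau$ from the birth times of all non-root vertices of that tree, and call the resulting environment $\widehat\omega$. Then $\tau$ is a standard exponential variable independent of $\widehat\omega$, and
\[
L_y^\circ(\wt\omega_q)=L^\circ_{y-\tau e_1}(\widehat\omega),\qquad Y_b^\circ(\wt\omega_q)=e^{-b\tau}Y_b^\circ(\widehat\omega).
\]
Condition on $\widehat\omega$. With $y=z-B_p$, define
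\[
\Psi(x):=\frac{L^\circ_{y+xe_1}(\widehat\omega)}{e^{b(\bar y+x)}Y_b^\circ(\widehat\omega)}\qquad(x\in\R).
\]
Then $\wt f_j(q)/\wt f_*(q)=e^{b\bar\delta_j}\Psi(\bar\delta_j-\tau)$. So \eqref{eq:C2} forces $\tau$ to lie in the set
\[
D:=\left\{x\ge0:\ |\kappa\Psi(\bar\delta_j-x)-\phi_j|\le e\zeta\ \text{ for all }0\le j\le J\right\}.
\]
Suppose that $x$ and $x+\bar\delta_i$ both lie in $D$, for some $1\le i\le N$. Then $|\phi_{j+i}-\phi_j|\le2e\zeta$ for $0\le j\le J-i$. Since $i$ divides $J$, we obtain $|\phi_J-\phi_0|\le2eJ\zeta<\eps/4$, a contradiction. Hence the translates $D+ih/J$, $0\le i\le N$, are disjoint. Each has exponential measure at least $e^{-1}\p(\tau\in D)$, which proves the claim.

Now sum over ancestral lines $o=p_0,p_1,\dots,p_d$ with $B_{p_d}\le z$. Applying the Mecke formula $d$ times in each tree, we integrate the birth times over a set of volume $z_1^dz_2^d/(d!)^2$. Inside this integral, $\wt\omega_{p_1},\dots,\wt\omega_{p_d},\omega_{p_d}$ are independent environments. The environment $\omega_{p_k}$ is determined by the birth times and by $\wt\omega_{p_{k+1}},\dots,\wt\omega_{p_d},\omega_{p_d}$.

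Reveal the environments in decreasing order of $k$. By the claim, any prescribed $n$ of the pairs $p_k$ are all coincidences with probability at most $(e/(N+1))^n$. So the expected number of lines with at least $\nu s$ coincidences is at most
\[
\sum_{d\ge0}\frac{z_1^dz_2^d}{(d!)^2}\,2^de^{-3s}\le e^{\sqrt2s-3s}\le e^{-s}.\qedhere
\]
\end{proof}

\subsection{An abnormal ratio produces many coincidences}\label{sec:many}

The next lemma is deterministic. The randomness in its proof is auxiliary.

\begin{lemma}\label{lem:many}
If $c_0$ is small enough and $s_0$ is large enough, then the following holds. Suppose that the event in \eqref{eq:flat} occurs, that $Y_b\le e^{\eta s}$, and that all vertices of $A_1(s)$ have level at most $6s$. Then some ancestral line contains at least $\nu s$ coincidences.
\end{lemma}

\begin{proof}
Let $S$ be an alignment of size $L_z$ all of whose pairs satisfy $B_p\le z$. Write $\mathrm{ch}(p)$ for the children of $p$ in $S$. By optimality, the subtree of $S$ rooted at $p$ has size $f_0(p)$, so $f_0(p)=1+\sum_{q\in\mathrm{ch}(p)}f_0(q)$. For $f\in\{f_0,\dots,f_J,f_*\}$ and $q\in\mathrm{ch}(p)$, the recursions \eqref{eq:recL} and \eqref{eq:recY} give
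\begin{equation}\label{eq:super}
\sum_{q'\in\mathrm{ch}(p)\setminus\{q\}}f(q')\ \le\ \wt f(q)\ \le\ f(p)-f(q).
\end{equation}

Run a walk $p_0=o,p_1,\dots$ down $S$. From $p$ it moves to $q\in\mathrm{ch}(p)$ with probability $f_0(q)/f_0(p)$. With the remaining probability $1/f_0(p)$, it moves to a cemetery and stops. The last pair it visits is uniform on $S$. We establish three properties of this walk.

\medskip\noindent\textbf{Step 1: many steps are light.}
Call a step $p\to q$ \emph{light} if $f_0(q)\le f_0(p)/2$. At most one step out of each pair is not light. An element of $S$ is determined by its first coordinate, and levels increase strictly along an ancestral line. Hence, given $S$, an element is determined by three pieces of data about first coordinates: its own level, the set of levels at which the light steps on its line start, and the set of levels at which they end.

By \eqref{eq:nu}, at most $e^{as/4}$ elements have at most $3\nu s$ light steps on their line. Since $|S|\ge e^{as/2}$, the walk makes more than $3\nu s$ light steps with probability at least $1-e^{-as/4}\ge1-\eps/8$.

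\medskip\noindent\textbf{Step 2: the abnormal ratio persists.}
By \eqref{eq:super}, the process $f_J(p_k)/f_0(p_k)$, set to zero at the cemetery, is a nonnegative supermartingale. It starts at or below $(1-\eps)e^{a\bar\delta}$. By the maximal inequality, all visited pairs satisfy \eqref{eq:C1} with probability at least
\[
1-\frac{1-\eps}{1-\eps/2}\ge\frac\eps2.
\]
At any pair satisfying \eqref{eq:C1}, including $o$, the monotonicity of $L$ gives $f_j\le\max(f_0,f_J)\le2f_0$ for all $j$.

\medskip\noindent\textbf{Step 3: few steps are rough.}
Let $g$ be one of the $J+1$ functions $f_0+f_1,\dots,f_0+f_J,f_*$. Each satisfies $g(p)\ge1+\sum_{q\in\mathrm{ch}(p)}g(q)$. Put $\rho=g/f_0$ on $S$, and $\rho=1$ at the cemetery. Then $x_k:=\rho(p_{k+1})/\rho(p_k)$ satisfies $\E[x_k\mid p_k]\le1$, while $\prod_kx_k=1/\rho(o)$. With $\Phi(x)=x-1-\log x\ge0$, it follows that
\begin{equation}\label{eq:entropy}
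\E\sum_k\Phi(x_k)\le\log\rho(o)\le3\eta s.
\end{equation}
Here we used $\rho(o)\le3$ for $g=f_0+f_j$, and $\rho(o)=e^{bs}Y_b/L_z\le e^{3\eta s}$ for $g=f_*$.

Let $\xi=c'\zeta$, where $c'$ is a small absolute constant to be fixed below. Call a step $p\to q$ \emph{rough} if, for one of the functions $g$,
\[
\left|\frac{\rho(q)}{\rho(p)}-1\right|>\xi\qquad\text{or}\qquad\sum_{q'\in\mathrm{ch}(p)}\frac{f_0(q')}{f_0(p)}\left|\frac{\rho(q')}{\rho(p)}-1\right|>\xi.
\]
Since $\Phi(x)\ge\frac14\min(|x-1|,|x-1|^2)$, we have $|x-1|\le\xi/2+8\Phi(x)/\xi$ for all $x>0$. So the first alternative implies $\Phi(x_k)\ge\xi^2/16$, and the second implies $\E[\Phi(x_k)\mid p_k]\ge\xi^2/16$. By \eqref{eq:entropy}, the expected number of rough steps is at most $96(J+1)\xi^{-2}\eta s$. Because $\xi$ is a constant multiple of $\eps$ and $\eta=c_0\eps^3$, this is at most $\eps\nu s/8$ when $c_0$ is small. Thus, with probability at least $1-\eps/8$, there are at most $\nu s$ rough steps.

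\medskip\noindent\textbf{Conclusion.}
Some trajectory has all three properties. Each light step at least halves $f_0$, so at most $\log_2(1/\xi)+1\le\nu s$ light steps start from a pair with $f_0<1/\xi$. This leaves at least $\nu s$ steps $p\to q$ that are light, are not rough, and have $f_0(p)\ge1/\xi$. We check \eqref{eq:C2} for each such $q$.

Put $R=f_0(p)-f_0(q)\ge f_0(p)/2$. Define $\wt g$ from the $\wt f$'s as $g$ is defined from the $f$'s. Since the step is not rough, \eqref{eq:super} gives
\[
\rho(p)\big(R-1-\xi f_0(p)\big)\le\wt g(q)\le\rho(p)\big(R+\xi f_0(p)\big).
\]
Hence $\wt g(q)=\rho(q)R\,(1+O(\xi))$, with an absolute implied constant. Also, $R-1\le\wt f_0(q)\le R$, and $\rho(q)\le3$ when $g=f_0+f_j$. Therefore
\[
\wt f_j(q)=R\left(\frac{f_j(q)}{f_0(q)}+O(\xi)\right)\quad(0\le j\le J),\qquad\wt f_*(q)=R\,\frac{f_*(q)}{f_0(q)}\,(1+O(\xi)).
\]
Dividing, and using $f_j(q)\le2f_0(q)$, yields \eqref{eq:C2} when $c'$ is small enough.
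\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
If $A_1(s)$ has a vertex of level greater than $6s$, then it has one of level exactly $k=\lfloor6s\rfloor+1$. This has probability at most $2^{k-1}s^k/k!\le(e/3)^{6s}\le e^{-s/2}$. By \eqref{eq:EY} and Lemmas~\ref{lem:rare} and~\ref{lem:many}, the probability in \eqref{eq:flat} is therefore at most
\[
e^{-s/2}+C\eta^{-2}e^{-\eta s}+e^{-s}.
\]
Since $\eta s\ge c_0s^{2/5}$, this is at most $e^{-\eta s/2}$ for large $s$.
\end{proof}

\section{A maximum principle for random assignments}\label{sec:max}

We do not yet know that subsequential limits of $L_{(t,t)}/\lambda(t)$ are functions of the environment. We therefore state the uniqueness result for abstract arrays.

\begin{proposition}\label{prop:unique}
Let $b>0$, let $(\tau_i)$ and $(\sigma_j)$ be independent Poisson processes of rate one, and put $w_{ij}=e^{-b(\tau_i+\sigma_j)}$. Let $U,V$ and $(U_q,V_q)_{q\in\N^2}$ be nonnegative random variables on the same space, such that:
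\begin{enumerate}
\item[(i)] the array $(U_q,V_q)_q$ is independent of $(\tau,\sigma)$, and each entry has the law of $(U,V)$;
\item[(ii)] finite subarrays with pairwise disjoint row sets and pairwise disjoint column sets are mutually independent;
\item[(iii)] $U$ and $V$ have mean one and finite moments of all orders;
\item[(iv)] $U=\Opt[w_qU_q]$ and $V\ge\Opt[w_qV_q]$ almost surely.
\end{enumerate}
Then $U=V>0$ almost surely.
\end{proposition}

We first record a bound on the lower tail. Since $U\ge\max_{i\le n}w_{ii}U_{ii}$,
\[
\p\left(U<\tfrac12e^{-4bn}\right)\le\p\left(U<\tfrac12\right)^n+2\,\p(\tau_n>2n).
\]
The right side decays exponentially in $n$, because $\E[U]=1$. Thus
\begin{equation}\label{eq:lowertail}
\p(U<x)\le Cx^c\qquad(x>0),
\end{equation}
and the same holds for $V$. Also, $\E\sum_qw_qU_q=b^{-2}<\infty$, so the supremum $\Opt[w_qU_q]$ is almost surely attained. The following claim is proved after the proposition.

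\begin{claim}\label{claim:hit}
Let $\mathcal B\subset\R^2$ be a Borel set with $\p((U,V)\in\mathcal B)>0$. Almost surely, every optimal matching for $(w_qU_q)$ contains a pair $q$ with $(U_q,V_q)\in\mathcal B$.
\end{claim}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
For $\kappa\ge0$, set $H=(U-\kappa V)_+$ and $H_q=(U_q-\kappa V_q)_+$. By (iv), $H\le\Opt[w_qH_q]$. Fix an integer $r\ge2$ with $br>1$. Lemma~\ref{lem:moment}(b) and H\"older's inequality give
\[
(1-\theta)\|H\|_r\le C\,\E[H]\le C\|H\|_r\,\p(H>0)^{1-1/r}.
\]
So there is $p_0>0$ such that, for every $\kappa\ge0$, the probability $\p(U>\kappa V)$ is either zero or at least $p_0$. Since $V>0$, the essential supremum $\kappa_*$ of $U/V$ is finite. Letting $\kappa\uparrow\kappa_*$ shows that $\p(U=\kappa_*V)\ge p_0$.

On the event $\{U=\kappa_*V\}$, an optimal matching $m$ for $(w_qU_q)$ satisfies
\[
\kappa_*V=\sum_{q\in m}w_qU_q\le\kappa_*\sum_{q\in m}w_qV_q\le\kappa_*V.
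\]
Hence $U_q=\kappa_*V_q$ for every $q\in m$. By Claim~\ref{claim:hit}, this forces $\p(U<\kappa_*V)=0$. Comparing means gives $\kappa_*=1$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:hit}]
Let $m$ be optimal. Say that a row $i\le k$ \emph{escapes} $k$ if it is not matched to a column in $\{1,\dots,k\}$, and define escaping columns likewise. Equally many rows and columns escape $k$.

Suppose that row $i$ and column $j$ escape $k$, with partners $j'>k$ and $i'>k$, respectively. Replacing $(i,j')$ and $(i',j)$ by $(i,j)$ cannot increase the total, so
\begin{equation}\label{eq:swap}
U_{ij}\le e^{-b(\sigma_{j'}-\sigma_j)}U_{ij'}+e^{-b(\tau_{i'}-\tau_i)}U_{i'j}.
\end{equation}
If a partner does not exist, the corresponding term is omitted.

Let $d_n=\lceil\log^2n\rceil$, and note that $n-d_n$ is eventually nondecreasing. By (iii), \eqref{eq:lowertail}, Cram\'er's bound, and the Borel--Cantelli lemma, there is a constant $K$ such that, almost surely, for all large $n$,
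\begin{equation}\label{eq:regular}
n^{-K}\le U_{ij}\le n^K\quad(i,j\le n),\qquad\min(\tau_n-\tau_{n-d_n},\,\sigma_n-\sigma_{n-d_n})\ge d_n/2.
\end{equation}

\medskip\noindent\textbf{Step 1: for large $k$, no row or column of index at most $k-2d_k$ escapes $k$.}
By symmetry, suppose that a row $i\le k-2d_k$ escapes $k$. It also escapes $k'=k-d_k$, so some column $j$ escapes $k'$. Their partners, when they exist, satisfy $j'>k$ and $i'>k'$. Hence
\[
j\le k-d_k\le j'-d_{j'},\qquad i\le k'-d_{k'}\le i'-d_{i'}.
\]
Now \eqref{eq:swap} and \eqref{eq:regular} give $k^{-K}\le2\sup_{n\ge k/2}n^Ke^{-bd_n/2}$, which is false for large $k$.

\medskip\noindent\textbf{Step 2: long gaps force a diagonal pair.}
Let $I_k=\{n:|n-k|\le3d_k\}$. Apply Step~1 at $k-1$, $k$, and $k+3d_k$. For large $k$, it shows that any row or column escaping $k-1$ or $k$ lies in $I_k$ and has a partner in $I_k$. Let $G_k$ be the event that:
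\begin{itemize}
\item $(U_{kk},V_{kk})\in\mathcal B$;
\item $k^{-b/24}\le U_{ij}\le k^{b/24}$ for all $i,j\in I_k$;
\item the four gaps $\tau_k-\tau_{k-1}$, $\tau_{k+1}-\tau_k$, $\sigma_k-\sigma_{k-1}$, $\sigma_{k+1}-\sigma_k$ are all at least $\frac18\log k$.
\end{itemize}
On $G_k$, an escape from $k-1$ or $k$ would give $k^{-b/24}\le2k^{-b/8+b/24}$, by \eqref{eq:swap}. This is false for large $k$. So nothing escapes $k-1$ or $k$, and therefore $(k,k)\in m$.

The second condition in $G_k$ fails with probability $o(1)$, by (iii), \eqref{eq:lowertail}, and a union bound. Hence $\p(G_k)\ge ck^{-1/2}$ for large $k$. For large $n$ the windows $I_{n^2}$ are disjoint, so the events $G_{n^2}$ are independent by (i) and (ii). Their probabilities have infinite sum, and so almost surely infinitely many of them occur.
\end{proof}

\section{The root-to-root limit}\label{sec:rooted}

Write $U_t:=L_{(t,t)}/\lambda(t)$ and $w_q:=e^{-a\bar B_q}$.

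\subsection{Convergence and the fixed-point equation}

\begin{proposition}\label{prop:conv}
As $t\to\infty$, $U_t$ converges in every $L^r$ to a function $Z(\omega)>0$ of mean one, which solves \eqref{eq:FP} with $b=a$.
\end{proposition}

\begin{proof}
By \eqref{eq:potter}, the family $(U_t)$ is bounded in every $L^r$. By \eqref{eq:recL} and the Mecke formula,
\begin{equation}\label{eq:approx}
\E\big|U_t-\Opt[w_qU_t(\omega_q)]\big|\le\frac1{\lambda(t)}+\int_{\R_+^2}\frac{\E|L_{(t,t)-x}-e^{-a\bar x}L_{(t,t)}|}{\lambda(t)}\,dx.
\end{equation}
The right side tends to zero by Corollary~\ref{cor:ratio} and dominated convergence.

Take any two sequences $t_n,t_n'\to\infty$. Along a subsequence, the countable family
\[
\Big(\tau,\ \sigma,\ U_{t_n}(\omega),\ U_{t_n'}(\omega),\ \big(U_{t_n}(\omega_q),U_{t_n'}(\omega_q)\big)_{q\in\N^2}\Big)
\]
converges in distribution, say to $(\tau,\sigma,U,V,(U_q,V_q)_q)$. The limit inherits properties (i)--(iii) of Proposition~\ref{prop:unique}.

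To check (iv), restrict the matchings in \eqref{eq:approx} to $\{1,\dots,R\}^2$. This changes the left side by at most $\E\sum_{q\notin\{1,\dots,R\}^2}w_q$, uniformly in $t$. The restricted optimum is a continuous function of finitely many coordinates. Applying Fatou's lemma and then letting $R\to\infty$ gives $U=\Opt[w_qU_q]$, and likewise for $V$.

Proposition~\ref{prop:unique} now gives $U=V>0$. It follows that $U_t-U_{t'}\to0$ in probability as $t,t'\to\infty$. By the moment bounds, $(U_t)$ is Cauchy in every $L^r$. Its limit $Z$ solves \eqref{eq:FP}, by \eqref{eq:approx} and the inequality $\E|\Opt[w_qf(\omega_q)]-\Opt[w_qg(\omega_q)]|\le a^{-2}\E|f-g|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FP}]
Existence is Proposition~\ref{prop:conv}. That the exponent of Lemma~\ref{lem:exponent} is the one in Theorem~\ref{thm:main} is shown in Section~\ref{sec:unrooted}.

Let $Z_1,Z_2$ be solutions with parameters $b_1\le b_2$. Then $Z_1\ge\Opt[e^{-b_2\bar B_q}Z_1(\omega_q)]$. Proposition~\ref{prop:unique}, with $b=b_2$, $U=Z_2$, and $V=Z_1$, gives $Z_1=Z_2>0$. If $b_1<b_2$, an optimal matching for $b_2$ has a strictly larger value for $b_1$. This gives $Z_1>Z_2$, a contradiction.
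\end{proof}

\begin{corollary}\label{cor:gamma}
We have $\gamma<1$.
\end{corollary}

\begin{proof}
Suppose that $a=1/2$. Let $P_i$ be the limiting proportion of the first tree that lies in the subtree of the $i$-th child of its root. Define $Q_j$ likewise for the second tree. Then $\sum_iP_i\le1$ and $\sum_jQ_j\le1$. Moreover, $P_1$ is uniform on $(0,1)$ and independent of $(Q_j)$.

Let $V$ be $\sqrt{M_1M_2}$ divided by its mean. Then $w_{(i,j)}V(\omega_{(i,j)})=V\sqrt{P_iQ_j}$, and every matching satisfies
\[
\sum_{(i,j)\in m}\sqrt{P_iQ_j}\le\sum_{(i,j)\in m}\frac{P_i+Q_j}{2}\le1.
\]
Proposition~\ref{prop:unique} gives $V=Z$. So, almost surely, some matching achieves equality throughout. This requires $P_1=Q_j$ for some $j$, an event of probability zero.
\end{proof}

\subsection{A bound on the deficit}

\begin{lemma}\label{lem:poly}
We have $\lambda(t)\ge ct^{-6}e^{\gamma t}$ for $t\ge2$.
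\end{lemma}

\begin{proof}
We first show that $Z$ has an exponential tail. Let $\Pi_r$ be the sum over partitions in Lemma~\ref{lem:moment}(a), with $b=a$ and $\mu_k=\E[Z^k]$. Then $\mu_r\le\Pi_r$. Splitting off the block containing $r$ gives, with $\Pi_0=1$,
\[
\Pi_r=\sum_{k=1}^r\binom{r-1}{k-1}\frac{\mu_k}{(ak)^2}\,\Pi_{r-k}.
\]
Hence $\pi_r:=\Pi_r/r!$ satisfies
\[
\pi_r\le\frac{\pi_r}{(ar)^2}+\sum_{k=1}^{r-1}\frac{\pi_k\pi_{r-k}}{a^2kr}.
\]
For large $r$ this gives $\pi_r\le2a^{-2}\max_{0<k<r}\pi_k\pi_{r-k}$. By induction, $2a^{-2}\pi_r\le C^r$. Thus $\E[e^{cZ}]<\infty$ for some $c>0$.

Let $s\ge1$. Expand \eqref{eq:FP} along optimal matchings, continuing at each pair $p$ with $\bar B_p\le s$. There are finitely many such pairs. We obtain an alignment $S$ with
\[
Z=\sum_{q}e^{-a\bar B_q}Z(\omega_q),
\]
where the sum is over those $q\in S$ with $\bar B_q>s$ whose parent $p$ has $\bar B_p\le s$.

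Call a term $q=(ui,vj)$ exceptional if $i>Ks$ or $Z(\omega_q)>Ks$. The expected number of pairs $p$ of equal depths with $\bar B_p\le s$ is $\sum_{d\ge0}s^{2d}/(2d)!\le e^s$, and $\E[e^{-a\tau_i}]=(1+a)^{-i}$. So the exceptional terms have expected total at most
\[
e^sa^{-2}\left((1+a)^{-\lfloor Ks\rfloor}+\E[Z\ind\{Z>Ks\}]\right)\le\frac12,
\]
if $K$ is a large constant.

The other terms contribute at most $(Ks)^2e^{-as}$ per parent. The number of parents is at most $\sum_{k=0}^{\lfloor s\rfloor}L_{(k+1,s-k)}$. Taking expectations and using \eqref{eq:upper}, we obtain
\[
\tfrac12\le(Ks)^2e^{-as}(s+1)\lambda(s+1)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Summable deviations}

Fix $\eps\in(0,1)$. For $t\ge0$ and $x\ge0$, define
\begin{align*}
H_x&:=\left(\left|\frac{L_{(t,t)-x}}{\lambda(t)}-e^{-a\bar x}Z\right|-\eps e^{-a\bar x}Z\right)_+,\\
G_x&:=\frac{\ind\{x\le(t,t)\}}{\lambda(t)}+\Opt[H_{x+B_q}(\omega_q)].
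\end{align*}
Comparing \eqref{eq:recL} with \eqref{eq:FP}, using the optimal matching of each in turn, shows that $H_x\le G_x$.

\begin{lemma}\label{lem:dev}
Let $b=a/4$ and let $r$ be an integer with $br>1$. For all large $t$ and all $x\ge0$,
\[
\|G_x\|_r\le C_re^{-b\log^2t}e^{-b\bar x}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:poly} and \eqref{eq:deficit}, we have $\Delta(z)=O(\log^2t)$ on the square $[t-\log^2t,t]^2$. So Corollary~\ref{cor:step} applies throughout this square, with error $O(t^{-1/10})$ per shift. Chaining $O(\log^2t)$ shifts and using Proposition~\ref{prop:conv}, we find that
\[
\sup_{x\ge0,\ \bar x\le\log^2t}\E\left|e^{a\bar x}\frac{L_{(t,t)-x}}{\lambda(t)}-Z\right|\longrightarrow0.
\]
Since $Z>0$, it follows that $\p(H_x>0)\to0$ uniformly over these $x$.

Put $\alpha=\sup_{x\ge0}e^{b\bar x}\E[H_x]$ and $\beta=\sup_{x\ge0}e^{b\bar x}\|H_x\|_r$. By \eqref{eq:potter}, $\|H_x\|_r\le Ce^{-2b\bar x}$ for all $x\ge0$, so $\beta<\infty$. Use this bound when $\bar x>\log^2t$, and H\"older's inequality otherwise. This gives
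\[
\alpha\le o(1)\beta+Ce^{-b\log^2t}.
\]
On the other hand, Lemma~\ref{lem:moment}(b) gives
\[
\beta\le\sup_{x\ge0}e^{b\bar x}\|G_x\|_r\le\frac{e^{2bt}}{\lambda(t)}+\theta\beta+C\alpha.
\]
The term $e^{2bt}/\lambda(t)$ is exponentially small in $t$. For large $t$ we can therefore solve for $\beta$, obtaining $\beta\le Ce^{-b\log^2t}$. The last display then gives the result.
\end{proof}

\section{Unrooted common subtrees}\label{sec:unrooted}

\subsection{Decomposition along a path}

For $z\ge0$, let $\cX_z:=\LCS(A_1(z_1),A_2(z_2))$, with no condition on the roots.

A \emph{frame} is a sequence $F=(p_0,\dots,p_k)$ of pairs $p_j=(u_j,v_j)$, with $k\ge0$, such that $u_{j+1}$ is a child of $u_j$ and $v_j$ is a child of $v_{j+1}$. Thus it descends in the first tree and ascends in the second. Its \emph{order} is $d=|u_j|_0+|v_j|_0$, which does not depend on $j$ and is at least $k$. A \emph{completion} of $F$ is a union $m=m_0\cup\dots\cup m_k$, where $m_j$ matches children of $u_j$ with children of $v_j$ and uses no vertex of the frame. We claim that
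\begin{equation}\label{eq:frames}
\cX_z=\max_{F,m}\Bigg(\sum_{p\in F}\ind\{B_p\le z\}+\sum_{q\in m}L_{z-B_q}(\omega_q)\Bigg).
\end{equation}

To see this, take a common subtree with its two embeddings. For $i=1,2$, let $y_i$ be its vertex whose image is closest to the root of tree $i$. The path from $y_1$ to $y_2$ is a frame. Any other edge, directed away from this path, points away from both $y_1$ and $y_2$, so it goes from parent to child in both trees. This proves the upper bound. Conversely, the pairs of a frame that are born by time $z$ are consecutive, and the subtrees counted in \eqref{eq:frames} attach to them disjointly.

The limiting counterpart of \eqref{eq:frames} is
\begin{equation}\label{eq:W0}
W_0:=\sup_{F,m}\ \sum_{q\in m}e^{-a\bar B_q}Z(\omega_q).
\end{equation}
The frame $(o)$ shows that $W_0\ge Z>0$.

\begin{lemma}\label{lem:frames}
Let $b>0$ and $r\ge1$, with $br>1$. Let $g_x(\omega)\ge0$ be jointly measurable, with $\|g_x\|_r\le\beta e^{-b\bar x}$ for all $x\ge0$. Then
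\[
\sum_{d\ge0}\Bigg\|\sup_{F\text{ of order }d}\ \sum_{p\in F}g_{B_p}(\omega_p)\Bigg\|_r\le C_{b,r}\,\beta.
\]
\end{lemma}

\begin{proof}
A frame of order $d$ has at most $d+1$ pairs. By \eqref{eq:manytoone},
\[
\E\sum_{|u|_0+|v|_0=d}g_{B_{(u,v)}}(\omega_{(u,v)})^r\le\beta^r(d+1)(br)^{-d}.
\]
So the $d$-th term is at most $\beta(d+1)^2(br)^{-d/r}$, which is summable.
\end{proof}

By \eqref{eq:recL} and \eqref{eq:FP}, the contribution of a pair $p\in F$ and its matched children is at most $L_{z-B_p}(\omega_p)$ in \eqref{eq:frames}, and at most $e^{-a\bar B_p}Z(\omega_p)$ in \eqref{eq:W0}. Hence Lemma~\ref{lem:frames} and \eqref{eq:potter} give, for all $r<\infty$,
\begin{equation}\label{eq:Xmoments}
\|\cX_{(t,t)}\|_r\le C_r\lambda(t),\qquad\|W_0\|_r<\infty.
\end{equation}

\subsection{Proof of the limit theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Almost sure convergence.}
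Fix $\eps\in(0,1)$ and $x\ge0$. Compare \eqref{eq:frames} and \eqref{eq:W0} for each frame and completion, using the definitions of $H$ and $G$. This gives, whenever $x\le(t,t)$,
\[
\left|\frac{\cX_{(t,t)-x}}{\lambda(t)}-e^{-a\bar x}W_0\right|\le\eps e^{-a\bar x}W_0+\sup_F\sum_{p\in F}G_{x+B_p}(\omega_p).
\]
By Lemmas~\ref{lem:dev} and~\ref{lem:frames}, the last term has expectation $O(e^{-(a/4)\log^2t})$. This is summable over $t\in k^{-1}\N$, for every $k\in\N$.

Therefore, almost surely, $\cX_{(t,t)-x}/\lambda(t)\to e^{-a\bar x}W_0$ along each of these grids, for all rational $x\ge0$. Recall that $\cX_z$ is monotone in $z$ and that $\lambda(t+h)/\lambda(t)\to e^{\gamma h}$. By sandwiching, almost surely
\[
\frac{\cX_{(t,t)-x_t}}{\lambda(t)}\longrightarrow e^{-a\bar x}W_0\qquad\text{whenever }t\to\infty\text{ and }x_t\to x\in\R^2.
\]
Let $t_n^i$ be the time at which $A_i$ reaches $n$ vertices. Then $X_n=\cX_{(t_n^1,t_n^2)}$ and $\log n-t_n^i\to\log M_i$. Consequently,
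\begin{equation}\label{eq:limit}
\frac{X_n}{\lambda(\log n)}\longrightarrow W':=(M_1M_2)^{-\gamma/2}\,W_0\qquad\text{almost surely}.
\end{equation}

\medskip\noindent\textbf{Moments and normalization.}
The discrete trees are independent of the jump times, and
\[
\p(t_n^i\le\log n)=(1-1/n)^{n-1}\ge1/e.
\]
Hence \eqref{eq:Xmoments} gives
\begin{equation}\label{eq:discrete}
\E[X_n^r]\le e^2\,\E\big[\cX_{(\log n,\log n)}^r\big]\le C_r\lambda(\log n)^r.
\end{equation}
So \eqref{eq:limit} also holds in every $L^r$, and $\E[X_n]\sim\E[W']\lambda(\log n)$. We set $W=W'/\E[W']$.

Slow variation of $\Lambda$ follows from Corollary~\ref{cor:ratio}, and its bounds follow from \eqref{eq:upper} and Lemma~\ref{lem:poly}. Corollary~\ref{cor:gamma} gives $\gamma<1$. Since $X_n\ge n^{0.83}$ with high probability~\cite[Theorem~1.1]{BKL}, we also have $\gamma\ge0.83$.

\medskip\noindent\textbf{Absolute continuity.}
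We first check that the supremum in \eqref{eq:W0} is almost surely attained. By Lemma~\ref{lem:frames}, the best value among frames of order $d$ tends to zero as $d\to\infty$. So a maximizing sequence has bounded order. The weights $e^{-a\bar B_q}Z(\omega_q)$ are summable over pairs of bounded depths.

Pass to a subsequence along which the completions converge pointwise, the frames have fixed length, and each of their vertices is either constant or leaves every finite set. The constant pairs are consecutive and so form a frame. The limiting set is a completion of this frame, and it attains the supremum by dominated convergence.

Now condition on $(\tau_i)_{i\ge2}$, on the Poisson processes of all non-root vertices of the first tree, and on the second tree. Then $\tau_1$ is uniform on $(0,\tau_2)$. With $y=e^{-\tau_1}$, we have $M_1=yM'+M''$, where $M',M''>0$ are fixed.

The weight of a pair $q=(u,v)$ in \eqref{eq:W0} is a fixed multiple of $y^a$ if $u$ is $(1)$ or a descendant of $(1)$, and is fixed otherwise. Specify the frame, and the partner of $(1)$ in the completion if it has one. The matchings $m_j$ are then optimized separately, so the best value has the form $\alpha y^a+\beta$, with $\alpha,\beta\ge0$ independent of $y$. There are countably many specifications. Thus $W'$ almost surely equals one of countably many functions
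\[
y\longmapsto\frac{\alpha y^a+\beta}{M_2^a\,(yM'+M'')^a},\qquad(\alpha,\beta)\ne(0,0).
\]
Each is real analytic on $(0,\infty)$, and is nonconstant because $0<a<1$. Preimages of Lebesgue null sets under such functions are null. Hence the law of $W'$ is absolutely continuous.
\end{proof}

Keeping only the frame $(o)$ in this proof gives the root-to-root statement made after Theorem~\ref{thm:FP}.

\subsection{Correlated trees}

\begin{proof}[Proof of Corollary~\ref{cor:test}]
If $n<en_*$, then $X_n^*\ge n_*$ and $\E[X_n]\le Cn_*^\gamma$, and the conclusion follows. Otherwise, put $t=\log(n/n_*)-1\ge0$. Starting from the shared tree, run the two processes independently in continuous time for time $t$.

Each size is then a sum of $n_*$ independent geometric variables, with total mean $n/e$. By Chebyshev's inequality, both sizes are at most $n$ with probability $1-O(1/n_*)$.

Matching the shared tree to itself, and optimizing below each of its vertices, gives a common subtree whose size is a sum of $n_*$ independent copies of $L_{(t,t)}$. By \eqref{eq:potter} and Chebyshev's inequality, this sum is at least $n_*\lambda(t)/2$ with probability $1-O(1/n_*)$. On these events, $X_n^*\ge n_*\lambda(t)/2$.

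Finally, \eqref{eq:discrete} and the convergence $\lambda(s+1)/\lambda(s)\to e^\gamma$ give
\[
\E[X_n]\le C\lambda(t+\log n_*+1)\le C_\eps\,n_*^{\gamma+\eps/2}\lambda(t),
\]
uniformly in $t\ge0$. This completes the proof.
\end{proof}

\end{document}
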